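# A short proof of convergence for channel input adaptation via natural type selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tridenski and Zamir adapt the input distribution of a discrete memoryless channel by an iteration which lowers the correct-decoding exponent at a fixed rate. We give a short proof of their convergence theorem, in the stronger form obtained later by Tridenski, Somekh-Baruch, and Zamir: the exponent always descends to its minimum over the initial support. The proof consists of one lemma about a line segment and one telescoping sum. It needs no explicit solution, derivatives, or case analysis, and it bounds the gap after $\ell$ iterations by $O(1/\ell)$. The same segment gives the other two parts of their result: convergence to zero of the constrained iteration which the decoder simulates, and natural type selection.

## I. Introduction

Suppose that messages are sent at a rate $R$ over an unknown discrete memoryless channel $P(y|x)$, using a random code drawn i.i.d. from a distribution $Q$. Tridenski and Zamir [1] showed how to improve $Q$ with one bit of feedback per block. Whenever the decoded codeword beats its competitors by a margin $\Delta$, its type becomes the new $Q$. For long blocks this simulates an iterative minimization of the correct-decoding exponent at the rate $R+\Delta$, much as natural type selection in lossy compression [2] simulates the Blahut algorithm.

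The main theorem of [1] is the convergence of these iterations. The exponent tends to its minimum over the distributions on *some subset* of the initial support [1, Theorem 6]. Under an additional condition on the initial distribution it tends to zero [1, Theorem 7]. The link to the stochastic scheme is the type selection theorem [1, Theorem 9]. All three proofs pass through an explicit solution in terms of the Gallager function.

The closest work, and the simplest proof of convergence known to us, is by Tridenski, Somekh-Baruch, and Zamir [3]. They adapted the method of Csiszár and Tusnády [4] to show that the subset can be taken to be the whole initial support. They write the objective as a maximum of two convex functions, and differentiate along a segment in cases determined by which function is larger at the minimizer. The fixed-slope versions of the algorithm, which we do not discuss, are studied further in [5].

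We keep the maximum of [3] and remove the cases. One of the two functions does not depend on $Q$. Along the entire segment from the current solution to any better one, this function lies strictly below the current exponent. The other function, a divergence, must therefore stay at or above the exponent. This is all that the Pythagorean inequality of Csiszár [6] requires. We derive that inequality from the compensation identity, following Topsøe [7], and finish with a telescoping sum as in Arimoto [8].

Section II contains the lemma about the segment. Section III proves the convergence theorems, and Section IV compares the proof with its predecessors. Section V treats the stochastic scheme, with one routine estimate placed in the Appendix. No result of [1] or [3] is assumed.

## II. Correct-decoding exponent

### A. Implicit expressions

The alphabets $\mathcal X$ and $\mathcal Y$ are finite, logarithms are natural, and $|a|^+=\max\{a,0\}$. A joint distribution $J(x,y)$ has marginals $J_X$, $J_Y$ and mutual information $I(J)$. We write $Q\circ P$ for $Q(x)P(y|x)$. For a given $Q$, the decoding metric of [1] is
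$$B(J)\triangleq D(J\,\|\,Q\times J_Y).$$
The correct-decoding exponents of the maximum-likelihood (ML) decoder and of the decoder maximizing $B$ are, respectively,
$$E_c^{ML}(R,Q)\triangleq\min_J\Big\{D(J\|Q\circ P)+|R-B(J)|^+\Big\},\tag{1}$$
$$E_c(R,Q)\triangleq\min_{J:\;B(J)\ge R}D(J\|Q\circ P).\tag{2}$$
We use (1) and (2) only as definitions.

Let $\mathcal J(Q)$ be the set of distributions supported within $\operatorname{supp}(Q\circ P)$. Outside this compact convex set both objectives are infinite. Define
$$G(J)\triangleq R+\sum_{x,y}J(x,y)\log\frac{J_Y(y)}{P(y|x)}.\tag{3}$$
This function *does not depend on* $Q$. It is convex, being the negative entropy of $J_Y$ plus an affine function. On $\mathcal J(Q)$ the functions $G$, $B$, and $D(\cdot\|Q\circ P)$ are finite and continuous, and
$$G(J)=D(J\|Q\circ P)+R-B(J).\tag{4}$$
Therefore, as in [3],
$$E_c^{ML}(R,Q)=\min_J\,\max\big\{D(J\|Q\circ P),\;G(J)\big\}.\tag{5}$$
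The dependence on $Q$ is given by the chain rule
$$D(J\|Q\circ P)=D(J\|J_X\circ P)+D(J_X\|Q).\tag{6}$$

### B. The minimizing solution

**Lemma 1 (Pythagorean inequality).** *Let $\breve J$ achieve the minimum $E=E_c^{ML}(R,Q)$. If $G(J)<E$, then*
$$D(J\|Q\circ P)\;\ge\;E+D(J\|\breve J).\tag{7}$$

*Proof:* We may assume that the left side is finite. For $0<t<1$ let $J_t=(1-t)\breve J+tJ$. Since $G(\breve J)\le E$, convexity gives $G(J_t)<E$. But the maximum in (5) is at least $E$ everywhere, so
$$G(J_t)\;<\;E\;\le\;D(J_t\|Q\circ P).\tag{8}$$
Consequently,
$$\begin{aligned}
(1-t)E+tD(J\|Q\circ P)&\ge(1-t)D(\breve J\|Q\circ P)+tD(J\|Q\circ P)\\
&=D(J_t\|Q\circ P)+(1-t)D(\breve J\|J_t)+tD(J\|J_t)\\
&\ge E+tD(J\|J_t),
\end{aligned}$$
where the equality is obtained by multiplying and dividing by $J_t$ inside the logarithms. Subtract $(1-t)E$, divide by $t$, and let $t\to0$. $\square$

## III. Iterative minimization of the correct-decoding exponent

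### A. The ML exponent

Starting from an arbitrary $Q_0$, let $J_\ell$ be any minimizing solution of (1) with $Q=Q_\ell$, and update
$$Q_{\ell+1}(x)=\sum_yJ_\ell(x,y).\tag{9}$$
Write $E_\ell\triangleq E_c^{ML}(R,Q_\ell)$, and let $q$ be the smallest positive probability in $Q_0$.

**Theorem 1 (Convergence of iterations).** *For every $R$ and $Q_0$,*
$$E_\ell\;\searrow\;E^*\triangleq\min_{Q:\;\operatorname{supp}(Q)\subseteq\operatorname{supp}(Q_0)}E_c^{ML}(R,Q),\qquad E_\ell-E^*\le\frac{\log(1/q)}{\ell+1}.\tag{10}$$

*Proof:* By (6), replacing $Q_\ell$ with $Q_{\ell+1}$ does not increase the objective of (5) at $J_\ell$. Hence $E_{\ell+1}\le E_\ell$. Since $J_\ell\in\mathcal J(Q_\ell)$, the support of $Q_\ell$ never grows, and $E_\ell\ge E^*$.

The objective of (5) is lower semicontinuous in $(J,Q)$, so some pair achieves $E^*$. Take its $J$ and put $U=J_X$. Then $\operatorname{supp}(U)\subseteq\operatorname{supp}(Q_0)$, $G(J)\le E^*$, and by (6) also $D(J\|U\circ P)\le E^*$. As long as $E_\ell>E^*$,
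$$E_\ell+D(U\|Q_{\ell+1})\;\overset{(a)}{\le}\;E_\ell+D(J\|J_\ell)\;\overset{(b)}{\le}\;D(J\|Q_\ell\circ P)\;\overset{(c)}{\le}\;E^*+D(U\|Q_\ell),\tag{11}$$
where $(a)$ holds because passing to marginals cannot increase divergence, $(b)$ is Lemma 1, and $(c)$ follows from (6).

If $E_L>E^*$, then (11) holds for $\ell=0,\dots,L$ and telescopes to
$$(L+1)(E_L-E^*)\;\le\;D(U\|Q_0)\;\le\;\log(1/q).\qquad\square$$

This proves [1, Theorem 6], with the unspecified subset equal to $\operatorname{supp}(Q_0)$.

### B. The constrained exponent

The stochastic scheme solves (2), whose feasible set need not be convex. The segment of Lemma 1 reduces this problem to (1).

**Lemma 2 (Common solution).** *Suppose that $G(J)<E_c^{ML}(R,Q)$ for some $J\in\mathcal J(Q)$. Then (1) and (2) have the same value and the same unique minimizer. This minimizer is a limit of distributions in $\mathcal J(Q)$ with $B>R$.*

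*Proof:* Let $\breve J$ be any minimizer of (1). By (4), the inequality (8) gives $B(J_t)>R$, and in the limit $B(\breve J)\ge R$. The two objectives agree where $B\ge R$, so the two problems have the same value and the same minimizers. By (5) the minimizers form a convex set. The strictly convex function $D(\cdot\|Q\circ P)$ is constant on this set, which is therefore a single point. $\square$

Let $C(\mathcal Z)$ be the capacity of the channel with its input restricted to $\mathcal Z\subseteq\mathcal X$.

**Theorem 2 (Convergence to zero).** *If $R\le C(\operatorname{supp}(Q_0))$, then the update (9) produces the same sequence whether $J_\ell$ solves (1) or (2), and*
$$E_c(R,Q_\ell)=E_c^{ML}(R,Q_\ell)\;\searrow\;0.$$

*Proof:* Take any $Q^*$ supported within $\operatorname{supp}(Q_0)$ with $I(Q^*\circ P)\ge R$, and let $J=Q^*\circ P$. Then $G(J)=R-I(J)\le0$, so the pair $(J,Q^*)$ achieves $E^*=0$. By Theorem 1, the iterations of (1) give $E_\ell\searrow0$.

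As long as $E_\ell>0$, (11) reads
$$E_\ell+D(Q^*\|Q_{\ell+1})\;\le\;D(Q^*\|Q_\ell).\tag{12}$$
Thus $D(Q^*\|Q_\ell)$ stays finite, which means $J\in\mathcal J(Q_\ell)$, and Lemma 2 identifies (2) with (1).

Once $E_\ell=0$, the only solution of (1) is $Q_\ell\circ P$, and it satisfies $B\ge R$. It is then also the only solution of (2), and $Q_{\ell+1}=Q_\ell$. $\square$

The hypothesis of [1, Theorem 7] is
$$E_c^{ML}(R,Q_0)<\min_{Q:\;C(\operatorname{supp}(Q))<R}E_c^{ML}(R,Q).$$
It implies $R\le C(\operatorname{supp}(Q_0))$, since otherwise $Q_0$ would take part in the minimum on the right. So Theorem 2 contains that theorem. As a by-product, the distributions themselves converge.

**Corollary 1 (Limit distribution).** *Under the condition of Theorem 2, $Q_\ell$ converges to a distribution $\overline Q$ with $I(\overline Q\circ P)\ge R$.*

*Proof:* Let $\overline Q$ be the limit of a subsequence. Since $D(J_\ell\|Q_\ell\circ P)\le E_\ell\to0$, Pinsker's inequality gives $J_\ell\to\overline Q\circ P$ along this subsequence. Then $G(J_\ell)\le E_\ell$ gives $I(\overline Q\circ P)\ge R$. We can therefore take $Q^*=\overline Q$ in (12), which also holds trivially when $E_\ell=0$. Hence $D(\overline Q\|Q_\ell)$ is non-increasing. It tends to zero along the subsequence, and so along the whole sequence. $\square$

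## IV. Comparison to the earlier proofs

The proof in [1] first solves (1) and (2) explicitly by means of supporting lines (Lemmas 5 and 7–10 and Theorem 5 there). It then extracts a convergent subsequence of consecutive distributions and slopes, and treats the limiting slopes $0$ and $1$ separately. For the remaining slopes it invokes an optimality condition of Arimoto. Convergence to zero takes four more lemmas. None of these steps is needed above.

The representation (5) and the use of a segment, a Pythagorean inequality, and a telescoping sum are all present in [3]. That paper also allows input costs and a parametric family of updates, which are not part of the theorem of [1] and are not treated here. Its Lemma 1 is a five-point inequality with a positive part, valid for every admissible comparison point. The proof has three cases, which for the iteration (9) are
$$D(\breve J\|Q\circ P)>G(\breve J),\qquad D(\breve J\|Q\circ P)<G(\breve J),\qquad D(\breve J\|Q\circ P)=G(\breve J).$$
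The first requires a one-sided derivative, and the second a local-to-global argument. The third splits again, according to which of two one-sided derivatives is non-negative.

The new step here is (8). Only comparison points with $G(J)<E$ are ever needed, and for them the divergence is the larger term on the whole open segment. This removes the cases, the derivatives, and the positive part. The bound in (10) is then immediate, although it could also be extracted from the lemma of [3]. The same step (8) gives Lemma 2, which replaces the explicit solution of [1] in the treatment of (2) and of type selection. The convergence theorem of [3] does not cover these two parts.

## V. Channel input adaptation

### A. Adaptation scheme

Fix $R>0$ and $\Delta>0$, and put $R'=R+\Delta$. In this section (1)–(5) are taken at the rate $R'$.

The codebook has $\lceil e^{nR}\rceil$ independent words of length $n$, drawn i.i.d. from $Q$. Call the *score* of a word the value of $B$ at its joint type with the received block. The decoder picks the highest score, and sends the feedback bit $1$ if it exceeds all other scores by more than $\Delta$. In that case the type of the winning word replaces $Q$.

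Let $\mathcal W$ be the event that the transmitted word wins by more than $\Delta$; it is denoted $\mathcal E^c$ in [1]. The next lemma, a version of [1, Lemma 6], says that this event acts as a threshold at $R'$.

**Lemma 3 (Threshold).** *Let $0<\epsilon<R$. For all large $n$ and every pair $(\mathbf x,\mathbf y)$ of transmitted and received blocks with joint type $J\in\mathcal J(Q)$,*
$$\begin{aligned}
B(J)\ge R'+\epsilon\quad&\Longrightarrow\quad\Pr\{\mathcal W\mid\mathbf x,\mathbf y\}\ge1/2,\\
B(J)\le R'-\epsilon\quad&\Longrightarrow\quad\Pr\{\mathcal W\mid\mathbf x,\mathbf y\}\le\exp\{-e^{n\epsilon/4}\}.
\end{aligned}$$

The lemma is proved in the Appendix. There and below we use the standard estimates of the method of types [9, Ch. 2], with $K_n=(n+1)^{|\mathcal X||\mathcal Y|}$:

- There are at most $K_n$ joint types.
- The transmitted and received blocks have joint type $J$ with probability between $K_n^{-1}e^{-nD(J\|Q\circ P)}$ and $e^{-nD(J\|Q\circ P)}$.
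- An independent codeword has joint type $J$ with a given block of type $J_Y$ with probability between $K_n^{-1}e^{-nB(J)}$ and $e^{-nB(J)}$.

### B. Natural type selection

To state the hypothesis of [1, Theorem 9], let $m(y)=\max_{x:\,Q(x)>0}P(y|x)$. Let $\mathcal M$ consist of those $J\in\mathcal J(Q)$ which have $J_Y\propto m$ and are supported on pairs with $P(y|x)=m(y)$. The critical rate defined in [1] is
$$R_{-1}^-(Q)\triangleq\min_{J\in\mathcal M}B(J).$$

**Theorem 3 (Natural type selection).** *Suppose that $R'<C(\operatorname{supp}(Q))$ or $R'<R_{-1}^-(Q)$. Then, given $\mathcal W$, the joint type of the transmitted and received blocks converges in probability to the unique minimizer of $E_c(R',Q)$.*

*Proof:* Let $\breve J$ achieve $E=E_c^{ML}(R',Q)$. We first check the condition of Lemma 2. Under the first hypothesis, a distribution $Q^*$ achieving $C(\operatorname{supp}(Q))$ gives $G(Q^*\circ P)<0\le E$. Under the second, write
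$$G(J)=R'+\sum_yJ_Y(y)\log\frac{J_Y(y)}{m(y)}+\sum_{x,y}J(x,y)\log\frac{m(y)}{P(y|x)},$$
which shows that $\mathcal M$ is the set of minimizers of $G$ in $\mathcal J(Q)$. If $\breve J\notin\mathcal M$, then any $J\in\mathcal M$ has $G(J)<G(\breve J)\le E$. If $\breve J\in\mathcal M$, then $B(\breve J)>R'$, and (4) gives $G(\breve J)<E$. So Lemma 2 applies.

The rest is the usual conditional limit argument [10, Sec. 11.6]. By Lemma 2, there are distributions in $\mathcal J(Q)$ with $B>R'$ arbitrarily close to $\breve J$. Approximating them by types in $\mathcal J(Q)$ and using Lemma 3, we obtain
$$\Pr\{\mathcal W\}\ge e^{-n(E+o(1))}.\tag{13}$$
For $0<\epsilon<R$ consider the compact set
$$\mathcal N_\epsilon=\big\{J\in\mathcal J(Q):\;B(J)\ge R'-\epsilon,\;\;D(J\|Q\circ P)\le E+\epsilon\big\}.$$
For large $n$, the probability that $\mathcal W$ occurs with a joint type outside $\mathcal N_\epsilon$ is at most
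$$\exp\{-e^{n\epsilon/4}\}+K_ne^{-n(E+\epsilon)},$$
which is negligible compared to (13). As $\epsilon\searrow0$, the sets $\mathcal N_\epsilon$ decrease to the set of minimizers of (2), which is $\{\breve J\}$. By compactness, every neighborhood of $\breve J$ contains one of them. $\square$

The alternative scheme of [1] replaces $\mathcal W$ with the event that the transmitted word scores above $R'$. For that event Lemma 3 is trivial, so the same proof gives [1, Theorem 10].

To combine the theorems, we adopt the two idealizations of [1]. The limit $n\to\infty$ is taken at each step, and decoding errors are assumed negligible relative to $\mathcal W$, so that the feedback bit $1$ can be identified with $\mathcal W$.

Suppose $R+\Delta<C(\operatorname{supp}(Q_0))$. By (12) with a capacity-achieving $Q^*$, the support of every $Q_\ell$ contains that of $Q^*$. Hence Theorem 3 applies at every step, and the scheme follows (9). By Corollary 1, the codebook distribution converges to a limit with mutual information at least $R+\Delta$, which supports reliable communication at every smaller rate.

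## VI. Conclusion

The convergence theorem of [1] follows from one property of the segment between the current solution and a better one. Each iteration reduces the divergence between an optimal input and the current input by at least the remaining gap in the exponent, so the gaps have a finite sum. The same segment approaches the current solution from inside the constraint $B>R$, which is what the stochastic interpretation requires. The bound (10) counts updates of the codebook. It does not bound the number of blocks between updates, or the effect of a finite block length.

## Appendix

*Proof of Lemma 3:* Suppose $B(J)\ge R'+\epsilon$. Then $\mathcal W$ can fail only if some competing codeword scores at least $R+\epsilon$. By the union bound, this has probability at most $e^{nR}K_ne^{-n(R+\epsilon)}$, which tends to zero.

Suppose now $B(J)\le R'-\epsilon$. The most likely joint type of a competitor with $\mathbf y$ has probability at least $1/K_n$. Hence some word over $\operatorname{supp}(Q)$ scores at most $\frac1n\log K_n$, which is below $R-\epsilon/2$ for large $n$. Transform $\mathbf x$ into this word one letter at a time. The function $B$ is uniformly continuous on the distributions over $\operatorname{supp}(Q)\times\mathcal Y$, so for large $n$ each step changes the score by at most $\epsilon/2$.

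Let $\mathbf x'$ be the first word on this path with score at most $R-\epsilon/2$. Either $\mathbf x'=\mathbf x$, or its score is at least $R-\epsilon\ge B(J)-\Delta$. In both cases $\mathcal W$ fails if any competitor has the same joint type with $\mathbf y$ as $\mathbf x'$. The competitors are independent, so
$$\Pr\{\mathcal W\mid\mathbf x,\mathbf y\}\le\Big(1-K_n^{-1}e^{-n(R-\epsilon/2)}\Big)^{e^{nR}-1}\le\exp\{-e^{n\epsilon/4}\}$$
for all large $n$, uniformly in $(\mathbf x,\mathbf y)$. $\square$

## References

[1] S. Tridenski and R. Zamir, "Channel input adaptation via natural type selection," arXiv:1811.01354, Nov. 2018. Statement numbers refer to this version. Journal version: *IEEE Trans. Inf. Theory*, vol. 66, no. 4, pp. 2078–2090, 2020.

[2] R. Zamir and K. Rose, "Natural type selection in adaptive lossy compression," *IEEE Trans. Inf. Theory*, vol. 47, no. 1, pp. 99–111, 2001.

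[3] S. Tridenski, A. Somekh-Baruch, and R. Zamir, "Proof of convergence for correct-decoding exponent computation," arXiv:2001.05711. Shorter version in *Proc. IEEE Int. Symp. Inf. Theory*, 2020, pp. 2137–2142.

[4] I. Csiszár and G. Tusnády, "Information geometry and alternating minimization procedures," *Statistics & Decisions*, Suppl. 1, pp. 205–237, 1984.

[5] Y. Jitsumatsu and Y. Oohama, "Algorithm families for computing information-theoretic forms of strong converse exponents in channel coding and lossy source coding," arXiv:2205.06027, 2022.

[6] I. Csiszár, "$I$-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, vol. 3, no. 1, pp. 146–158, 1975.

[7] F. Topsøe, "Information-theoretical optimization techniques," *Kybernetika*, vol. 15, no. 1, pp. 8–27, 1979.

[8] S. Arimoto, "An algorithm for computing the capacity of arbitrary discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 18, no. 1, pp. 14–20, 1972.

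[9] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[10] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
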